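\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Unc}{\mathrm{Unc}}
\newcommand{\Car}{\mathrm{Car}}

\title{Full Surplus Extraction in Repeated Auctions\\ with Arbitrary Unknown Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller faces a buyer with a limited planning horizon for $T$ rounds. When the values are i.i.d.\ and their mean is known, she can extract almost all of his surplus. We show that she can do so with no assumption on the values other than that they lie in $[0,1]$. They may be correlated, non-stationary or fixed by an adversary, and the buyer may learn about them in advance in any way.

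One mechanism, which knows neither the values' law nor the buyer's behavior, earns the full surplus minus $\epsilon T$ from every $k$-lookahead buyer whose $k$ is between a constant depending on $\epsilon$ and $T/\mathrm{polylog}\,T$. It does the same against discounting buyers at all but $O(\epsilon^{-3}\log(1/\epsilon))$ dyadic scales of patience in that range. This count is optimal up to the logarithm, even for a seller who knows the law and the discount factor. Both guarantees extend, in equilibrium, to many buyers with combinatorial valuations.
\end{abstract}

\section{Introduction}

A repeated auction can earn more than a sequence of one-shot auctions because it can sell goods before the buyer knows what they are worth. How much more depends on how far ahead the buyer plans, which the seller seldom knows. Agrawal, Daskalakis, Mirrokni and Sivan \cite{ADMS} therefore asked for a single mechanism that performs well against many behaviors. Theirs earns a $1-\epsilon$ fraction of the surplus from every buyer who looks $k\ge1$ rounds ahead, and an $\epsilon/2$ fraction of Myerson's revenue from a myopic buyer. A constant-factor version for many buyers followed \cite{ABMS}. Both results require that
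\begin{enumerate}
\item values are independent over time, and the buyer has no advance information about them;
\item their distribution never changes;
\item the seller knows this distribution, or at least the statistics that set her prices.
\end{enumerate}
These conditions exclude a buyer whose demand drifts, comes in bursts, or follows a calendar that only he can see. Without them, known guarantees against forward-looking buyers either assume some other structure, or settle for a weaker benchmark such as the best fixed price \cite{ARS13,HLW,BSW}. This suggests a basic question.
\begin{center}
\emph{Can the surplus be extracted when neither the values nor the behavior are known?}
\end{center}

Two extreme cases are easy. Fresh information can be neutralized by selling in advance. Persistent information can be elicited now and used after the buyer's horizon has passed. A general process, however, releases information at every time scale. We show that only information at the scale of the buyer's own horizon earns him a rent, and that a bounded process can release much information at only a few scales.

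\paragraph{Our setting and main results.}
One good is available in each round $t=1,\dots,T$. The buyer's values $v_t\in[0,1]$ and his information about them form an arbitrary stochastic \emph{process}. The full surplus is $W=\E\sum_tv_t$, and $\Rev$ is the expected total revenue. In round $t$ the buyer gives weight $w_t(i)\in[0,1]$ to his utility in round $t+i$, with $w_t(0)=1$. A $k$-lookahead buyer has $w_t(i)=\mathbf 1[i\le k]$, and a discounting buyer has $w_t(i)=\delta^i$.

\begin{definition}
A \emph{scale} is a power of two $h\ge1$. The buyer \emph{has scale $h$} if
$1-i/h\le w_t(i)\le e^{1-i/(2h)}$ for all $t$ and $i$.
\end{definition}

This covers discounting with $1/(1-\delta)\in[h,2h]$, lookahead with $k+1\in[h,2h]$, mixtures of the two, and buyers who switch among them from round to round.

For $\epsilon\in(0,1/2)$ we construct a mechanism $M(\epsilon)$ that depends only on $\epsilon$ and $T$. It is non-payment forceful and interim individually rational, as in \cite{ADMS}. Its guarantees involve a number $k_0=2^{O(\epsilon^{-3})}$, depending only on $\epsilon$, and the bound
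\[
H=\frac{T}{k_0\log^4T}.
\]
Logarithms written $\log$ are binary. The guarantees hold however the buyer breaks ties. They even allow him a total optimization error of $H$ (Section~\ref{sec:learn}).

\begin{theorem}\label{th:look}
For every process and every $k$ with $k_0\le k\le H$, the mechanism $M(\epsilon)$ earns $\Rev\ge W-\epsilon T$ from a $k$-lookahead buyer.
\end{theorem}

\begin{theorem}\label{th:scale}
For every process there is a set of $O(\epsilon^{-3}\log(1/\epsilon))$ exceptional scales such that $M(\epsilon)$ earns $\Rev\ge W-\epsilon T$ from every buyer who has a scale $h\le H$ outside this set.
\end{theorem}

The size of the exceptional set does not grow with $T$. The next theorem shows that the exceptions are real, and that their number is nearly the best possible.

\begin{theorem}\label{th:lower}
Let $\epsilon\le2^{-13}$ and let $\mathcal H$ be any set of at most $2^{-39}\epsilon^{-3}$ scales, none larger than $T$. There is a process such that, for every $h\in\mathcal H$, every non-payment forceful mechanism has $\Rev\le W-\epsilon T$ against an optimizing buyer with discount factor $1-1/(2h)$. The mechanism may depend on the process and on $h$.
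\end{theorem}

The same mechanism also covers the remaining buyers, and it improves on familiar processes.

\begin{theorem}\label{th:more}
The mechanism $M(\epsilon)$ has the following guarantees.
\begin{enumerate}
\item[(a)] For every process and every buyer with a scale $h\le H$, including a myopic one, $\Rev\ge\sup_q q\sum_t\Pr(v_t\ge q)-\epsilon T$.
\item[(b)] If the values are i.i.d.\ and each is learned in its own round, then $\Rev\ge W-\epsilon T$ for every lookahead $1\le k\le H$.
\item[(c)] For every stationary value sequence, ergodic or not, there is an $h_0$ independent of $T$ such that $\Rev\ge W-\epsilon T$ for every buyer with a scale in $[h_0,H]$.
\end{enumerate}
\end{theorem}

Thus, for bounded values and lookahead at most $H$, the seller in \cite{ADMS} needs no prior and faces no tradeoff between myopic and forward-looking buyers. The impossibility result of \cite{ADMS} is consistent with this, since it uses a buyer who looks ahead to round $T$.

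\paragraph{Adding competition.}
Suppose that $n$ buyers compete for a set of goods in each round, with arbitrary monotone valuations bounded by $1$. The valuations may be correlated across both buyers and rounds.

\begin{theorem}\label{th:many}
There is a mechanism, depending only on $\epsilon$, $T$ and $n$, with the following property. Every process determines $O(\epsilon^{-3}\log(1/\epsilon))$ exceptional scales for each buyer. Suppose that each buyer either has a lookahead in $[k_0,H]$ or has a non-exceptional scale $h\le H$. Then there is an equilibrium in which valuations are reported truthfully and the revenue is at least the expected optimal welfare minus $n\epsilon T$.
\end{theorem}

Section~\ref{sec:rev} and Appendix~\ref{app:proofs} prove Theorems~\ref{th:look}--\ref{th:more}, and Appendix~\ref{app:many} proves Theorem~\ref{th:many}.

\paragraph{Limits of the results.}
Some bound on the horizon is needed. With a constant private value, a fully patient buyer faces a one-shot problem and keeps his usual rent. Some lower bound on $k$ is needed too: Proposition~\ref{pp:small} shows that Theorem~\ref{th:look} requires $k_0=\Omega(1/\epsilon)$. We do not know whether a polynomial $k_0$ suffices. Our buyers pay for goods in advance, so we do not obtain ex-post individual rationality. We give no guarantee for policy-regret learners, and Theorem~\ref{th:many} concerns one equilibrium rather than all.

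\section{Our framework}

\subsection{Setup}

A \emph{process} consists of random variables $v_1,\dots,v_T\in[0,1]$ and a filtration $(\F_t)$. Here $\F_t$ is what the buyer knows when he bids in round $t$, and it includes $v_t$. We take $\F_t$ to be trivial for $t\le0$. The process does not depend on the play. For example, any fixed sequence that is known to the buyer and hidden from the seller is a process.

The seller commits to a mechanism. In each round it maps the history and the current bid to a possibly random allocation $x_t\in\{0,1\}$ and payment $p_t$. Its coins are independent of the process and are revealed once tossed. The buyer's utility in round $t$ is $u_t=v_tx_t-p_t$, and $\Rev=\E\sum_tp_t$.

\subsection{Lookahead behaviors}

In round $t$ the buyer values a bid $y$ at
\[
Q_t(y)=\sup\ \E\Big[\sum_{i=0}^{T-t}w_t(i)\,u_{t+i}\ \Big|\ \F_t,\ \text{history},\ \text{current bid }y\Big].
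\]
The supremum is over his contingent strategies for later rounds. An \emph{optimizing} buyer maximizes $Q_t$ in each round, and plans afresh in the next. For $w_t(i)=\mathbf 1[i\le k]$ this is the $k$-lookahead buyer of \cite{ADMS}. For $w_t(i)=\delta^i$ it is the usual time-consistent discounting buyer.

\subsection{Learning behaviors}\label{sec:learn}

The \emph{error} of the bid $y_t$ is $\max_yQ_t(y)-Q_t(y_t)$. Our positive results for one buyer assume only that the expected sum of these errors is at most $H$. For myopic weights, this sum is the expected external regret against the rule that always makes the best bid for the current round. So Theorem~\ref{th:more}(a) also covers a no-regret learner who has this rule among his experts and has regret at most $H$.

\subsection{Desirable properties of a mechanism}

A mechanism is \emph{non-payment forceful} if payments are non-negative and a zero bid is never charged. The buyer can then secure $\max_yQ_t(y)\ge0$ at every history, so the mechanism is \emph{interim individually rational}.

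\section{Our mechanism}

The mechanism sells subscriptions to blocks of consecutive goods. The reserve price for a block is the bid made on an earlier block, less a small margin. With a small probability a random price replaces the reserve, so that misreporting is costly. The block length, the timing of the sale and the distance to the earlier block form a \emph{plan}. A bandit algorithm chooses the plan, and it uses its observations only after a delay.

Let $\gamma$ be the largest power of $1/2$ not exceeding $\epsilon/64$. Let $J=49\gamma^{-3}$ and $L=\log T$. Bids and prices are per good and lie in $\Gamma=\{0,\gamma,2\gamma,\dots,1\}$. Time is divided into $N=\lfloor T/D\rfloor$ \emph{epochs} of length $D=2^d$, fixed below. Any leftover goods are discarded.

\begin{definition}[The plan $(m,\ell,R,p)$]
The epoch is divided into blocks of $m$ rounds, where $m$ is a power of two.
\begin{itemize}
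\item \textbf{Timing.} A block $B$ is offered in round $\min B-\ell$, provided that round lies in the epoch. If $m>D$, nothing is offered. The buyer makes one bid $y_B\in\Gamma$.
\item \textbf{Reserve.} If a block $B'$ was offered $R$ sales earlier in the epoch, it is the \emph{predecessor} of $B$, and the reserve is $\max\{y_{B'}-5\gamma,0\}$. Otherwise the reserve is $p$.
\item \textbf{Price.} After the bid, the price $P$ is drawn. With probability $1-\gamma$ it is the reserve. Otherwise it is uniform on $\Gamma\setminus\{0\}$.
\item \textbf{Allocation and payment.} If $y_B\ge P$, the buyer pays $mP$ at once and receives each good of $B$ when it arrives. Otherwise these goods are discarded.
\end{itemize}
\end{definition}

We use three families of plans:
\begin{itemize}
\item \emph{posted} plans $(1,0,D,p)$, for $p\in\Gamma$;
\item \emph{lagged} plans $(m,0,\gamma^{-2},0)$, for $m\le T$;
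\item \emph{forward} plans $(m,\lambda+1-m,1,0)$, for $m\le\lambda\le T$ and $\lambda=a2^i$ with integers $i\ge0$ and $1\le a\le2^{J+1}/\gamma$.
\end{itemize}
A forward plan sells each block $\lambda$ rounds before its last good arrives. There are $K\le2^{O(J)}L^2$ plans in all.

Let $D$ be the largest power of two not exceeding $\gamma^2T/(K\ln K)$. Since $K\ln K\le2^{O(J)}L^3$, we can fix $k_0=2^{O(J)}$, depending only on $\epsilon$, so that $k_0\ge2^J$ and $H\le\gamma^5T/(4LK\ln K)$. The positive results are vacuous if $H<1$. Otherwise $D$ is well defined, and
\begin{equation}\label{eq:H}
H\le\frac{\gamma^3D}{2L},\qquad H\le\frac{\gamma^5T}{2K},\qquad D\le\frac{\gamma^2T}{K\ln K}\le\gamma T .
\end{equation}

\begin{definition}[Mechanism $M_\nu(\epsilon)$, for $\nu\in\{0,1\}$]
Two copies of the bandit algorithm Exp3 \cite{ACFS}, with exploration parameter $\gamma$, choose among the $K$ plans. One handles the odd epochs and the other the even epochs. At the start of an epoch, the responsible copy draws a plan. Its reward is
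\[
\frac{(\text{revenue in the epoch})+\nu\cdot(\text{number of goods allocated in the epoch})}{2D}\in[0,1].
\]
\end{definition}

We set $M(\epsilon)=M_0(\epsilon)$. The version $M_1(\epsilon)$ is needed only for many buyers. Both are non-payment forceful, and optimal bids exist because $\Gamma$ is finite.

\section{Revenue guarantees}\label{sec:rev}

For a block $B$ offered in round $t$, define its \emph{forecast}
\[
Y_B=\E\Big[\frac1m\sum_{s\in B}v_s\ \Big|\ \F_t\Big].
\]
The \emph{energy} of a plan $\pi$ is
\[
\En(\pi)=\frac m{ND}\sum_B\E\big[(Y_B-Y_{B'})^2\big].
\]
The sum is over all blocks $B$, in all epochs, that have a predecessor $B'$ under $\pi$. The energy depends on the process but not on the buyer's weights or bids.

A plan \emph{fits} the buyer if $\ell+Rm\le D$ and, for all $t$,
\begin{equation}\label{eq:fit}
\sum_{i=\ell}^{\ell+m-1}w_t(i)\ge(1-\gamma)m
\qquad\text{and}\qquad
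\sum_{i\ge\ell+Rm}w_t(i)\le\frac{\gamma^3m}2 .
\end{equation}
That is, he cares almost fully about the block he is buying, and hardly at all about the blocks whose prices he is influencing. Let $\Unc$ be the expected number of unallocated goods. All our positive results for subscriptions follow from the next bound.

\begin{proposition}\label{pp:main}
If some lagged or forward plan $\pi$ fits the buyer and has $\ell+(R+1)m\le\gamma D$, then $M_\nu(\epsilon)$ satisfies
\[
W-\Rev+\nu\,\Unc\le\big(26\gamma+2\En(\pi)/\gamma^2\big)T .
\]
In particular, the left side is at most $\epsilon T$ when $\En(\pi)\le\gamma^3$.
\end{proposition}

\subsection{Revenue from a plan that fits}

Call a bid on a block of length $m$ \emph{careful} if its error is less than $\gamma^3m/2$, and \emph{careless} otherwise.

\begin{lemma}\label{lem:bid}
Under a plan that fits, every careful bid satisfies $Y_B-3\gamma<y_B<Y_B+\gamma$.
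\end{lemma}

\begin{proof}
Let $t$ be the round of the sale, and put $Z=\frac1m\sum_{s\in B}w_t(s-t)\E[v_s\mid\F_t]$. By \eqref{eq:fit}, $Y_B-\gamma\le Z\le Y_B$. The present sale contributes $mf(y)$ to $Q_t(y)$, where
\[
f(y)=\E_P\big[(Z-P)\mathbf 1[P\le y]\big].
\]
Goods won earlier contribute an amount that does not depend on $y$.

Call a later sale \emph{near} if it is one of the next $R-1$ sales of this epoch, or if it belongs to the next epoch. Call all other later sales \emph{far}. The terms of near sales depend neither on $y$ nor on bids in far sales. Indeed, the next $R-1$ reserves are already determined, and the next epoch is run by the other copy of Exp3. Hence the best contribution of the near sales does not depend on $y$, and it can be attained while bidding zero in all far sales.

Every good in a far sale arrives in round $t+\ell+Rm$ or later. Payments are non-negative, so by \eqref{eq:fit} the far sales contribute at most $\gamma^3m/2$. With zero bids they contribute at least $0$. Therefore
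\[
Q_t(y)=C+mf(y)+\psi(y),\qquad 0\le\psi(y)\le\gamma^3m/2,
\]
where $C$ does not depend on $y$.

The bid $y^\circ=\gamma\lfloor Z/\gamma\rfloor$ accepts exactly the prices $P\le Z$. So $f(y^\circ)-f(y)$ is the expectation of $|Z-P|$ over the prices that $y$ and $y^\circ$ treat differently. Each positive price has probability at least $\gamma^2$. If $y\ge Z+\gamma$, the price $y$ contributes at least $\gamma^3$. If $y\le Z-2\gamma$, the price $y+\gamma$ does. In both cases $Q_t(y^\circ)-Q_t(y)\ge\gamma^3m/2$, so $y$ is careless. A careful bid thus lies in $(Z-2\gamma,Z+\gamma)$.
\end{proof}

To compare the mechanism with a fixed plan $\pi$, run it as usual up to epoch $e$ and suppose that $\pi$ is then drawn. For this run, let $\Rev_e(\pi)$ be the revenue in epoch $e$. Let $\Unc_e(\pi)$ be the number of unallocated goods in that epoch, and $\Car_e(\pi)$ the number of its goods in blocks that receive careless bids.

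\begin{lemma}\label{lem:select}
For every plan $\pi$,
\[
\Rev-\nu\,\Unc\ge\sum_e\E\big[\Rev_e(\pi)-\nu\,\Unc_e(\pi)\big]-9\gamma T,
\qquad
\sum_e\E\,\Car_e(\pi)\le\gamma T .
\]
\end{lemma}

\begin{proof}
We use the following facts about Exp3 with $K$ arms and rewards in $[0,1]$ \cite[Theorem 3.1]{ACFS}. Every arm is drawn with probability at least $\gamma/K$ in every trial. Over $n$ trials, the expected regret to any fixed arm is at most $2\gamma n+(K\ln K)/\gamma$. The bound also holds when rewards depend on earlier draws, if the fixed arm is credited with the rewards it would earn after the actual past; see also \cite[Chapter 3]{BC}.

Apply this to each copy, treating the other copy as part of the environment. After multiplying by $2D$, the total regret is at most $4\gamma ND+4D(K\ln K)/\gamma\le8\gamma T$ by \eqref{eq:H}. At most $\gamma T$ leftover goods are discarded. This proves the first inequality.

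The plan $\pi$ is drawn with probability at least $\gamma/K$ in each epoch, whatever the past. So the expected errors in the runs above sum to at most $KH/\gamma$. A careless bid has error at least $\gamma^3/2$ per good. Hence $\sum_e\E\,\Car_e(\pi)\le2KH/\gamma^4\le\gamma T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pp:main}]
Consider the runs of $\pi$ just defined. Call a block $B$ with predecessor $B'$ \emph{successful} if its price is the reserve, the bids on $B$ and $B'$ are careful, and $Y_B\ge Y_{B'}-\gamma$. For a successful block, Lemma~\ref{lem:bid} gives
\[
y_B>Y_B-3\gamma\ge Y_{B'}-4\gamma>y_{B'}-5\gamma .
\]
So the block is sold, at a price of at least $Y_{B'}-8\gamma$ per good.

Let $\Phi$ be the expected number of goods, over all epochs, in blocks that have a predecessor but are not successful. Random prices account for at most $\gamma T$ of them. Careless bids account for at most $2\gamma T$, by Lemma~\ref{lem:select}. By Markov's inequality, drops in the forecast account for at most $\En(\pi)T/\gamma^2$. Thus $\Phi\le(3\gamma+\En(\pi)/\gamma^2)T$.

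In each epoch, at most $\ell+(R+1)m\le\gamma D$ goods lie in blocks that have no predecessor. The same bound holds for blocks that are the predecessor of no block. Since $\E[mY_{B'}]=\E\sum_{s\in B'}v_s$, and the leftover goods are worth at most $\gamma T$,
\[
\sum_e\E\,\Rev_e(\pi)\ge W-2\gamma T-8\gamma T-\Phi,
\qquad
\sum_e\E\,\Unc_e(\pi)\le\gamma T+\Phi .
\]
Lemma~\ref{lem:select} now gives $W-\Rev+\nu\,\Unc\le20\gamma T+2\Phi$, as required.
\end{proof}

\subsection{Revenue against diverse lookaheads and discounts}

It remains to find a fitting plan of low energy. The following lemma is where boundedness replaces all distributional assumptions. Its bound depends neither on the number of block lengths nor on $\lambda$.

\begin{lemma}\label{lem:energy}
For every process, the following hold, with $m$ ranging over the powers of two up to $D$.
\begin{enumerate}
\item[(a)] For every integer $r\ge0$, $\ \sum_m\En(m,0,2^r,0)\le(2\sqrt r+7)^2$.
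\item[(b)] For every integer $\lambda\ge1$, $\ \sum_{m\le\lambda}\En(m,\lambda+1-m,1,0)\le49$.
\end{enumerate}
\end{lemma}

The idea is that forecasts at different block lengths come from nested orthogonal projections, whose increments have bounded total square norm. This is direct in (a). In (b) the forecast is made later for longer blocks, and we apply the same argument to the forecast \emph{errors}. The details are in Appendix~\ref{app:proofs}.

\begin{proof}[Proof of Theorem~\ref{th:look}]
We first find fitting plans for any $1\le k\le H$. Let $\kappa=\lfloor\log k\rfloor$ and $q=\max\{1,\gamma2^{\kappa-J}\}$. Let $\lambda$ be $k$ rounded up to a multiple of $q$. Then
\[
0\le\lambda-k\le\gamma2^{\kappa-J},\qquad \lambda\le2^{\kappa+1}\le 2k,\qquad \lambda/q\le2^{J+1}/\gamma .
\]
So for each $m=2^j$ with $\max\{0,\kappa-J\}\le j\le\kappa$, the plan $(m,\lambda+1-m,1,0)$ is one of our forward plans.

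Each of these plans fits. At the time of sale, at most $\lambda-k\le\gamma m$ goods of the block lie beyond the buyer's window. The next block starts $\lambda+1>k$ rounds ahead, so the second sum in \eqref{eq:fit} is zero. Also $\ell+2m\le4k\le\gamma D$ by \eqref{eq:H}.

If $k\ge k_0\ge2^J$, there are $J+1$ such plans, all with the same $\lambda$. By Lemma~\ref{lem:energy}(b), one has energy at most $49/J=\gamma^3$. Apply Proposition~\ref{pp:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scale}]
For a buyer of scale $h$ and any integer $a\ge0$,
\begin{equation}\label{eq:tail}
\sum_{i\ge a}w_t(i)\le e(1+2h)e^{-a/(2h)}\le9h\,e^{-a/(2h)} .
\end{equation}
Suppose $1/\gamma\le h\le H$, and take the lagged plan $\pi_h$ with $m=\gamma h$. The first condition in \eqref{eq:fit} holds because $w_t(i)\ge1-\gamma$ for $i<m$. For the second, $Rm=h/\gamma$, and $9he^{-1/(2\gamma)}\le\gamma^4h/2$ because $\gamma\le1/64$. Finally, $(R+1)m\le2h/\gamma\le\gamma D$ by \eqref{eq:H}.

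Declare a scale $h\le H$ exceptional if $h<1/\gamma$ or $\En(\pi_h)>\gamma^3$. Lemma~\ref{lem:energy}(a), with $r=2\log(1/\gamma)$, shows that there are $O(\gamma^{-3}\log(1/\gamma))$ exceptional scales. Proposition~\ref{pp:main} applies to all the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:more}]
(a) By \eqref{eq:H} and \eqref{eq:tail}, $\sum_{i\ge D}w_t(i)\le9Te^{-L/\gamma^3}\le\gamma^3/2$. So every posted plan fits, and careful bids exceed $v_t-3\gamma$. Given $q\in[3\gamma,1]$, choose $p\in\Gamma$ with $q-4\gamma<p\le q-3\gamma$; smaller $q$ are trivial. If $v_t\ge q$, the bid is careful and the price is the reserve, then the buyer pays $p$. Relative to $q\sum_t\Pr(v_t\ge q)$, we lose at most $4\gamma T$ from rounding. We lose at most $\gamma T$ each from random prices, careless bids and leftover goods, and $9\gamma T$ in Lemma~\ref{lem:select}. The total is less than $\epsilon T$.

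(b) Use the plan with $j=\kappa$ from the proof of Theorem~\ref{th:look}. It has $\ell\ge1$, so every forecast equals the mean and the energy is zero.

(c) By the mean ergodic theorem, the average of $m$ consecutive values is within some $a_m\to0$ of an invariant random variable $Z$ in $L^2$. This is uniform in the starting round, by stationarity. By martingale convergence, $b_m=\sup_{t>m}\|\E[Z\mid\F_t]-Z\|_2\to0$. So under $\pi_h$, every block except the very first has $\|Y_B-Z\|_2\le a_m+b_m$. Hence $\En(\pi_h)\le4(a_m+b_m)^2+m/D$. Since $m/D\le\gamma^3/2$, this is at most $\gamma^3$ for all sufficiently large $h\le H$.
\end{proof}

\section{Other related work}

\noindent\textbf{Dynamic mechanisms with a known prior.}
Besides \cite{ADMS,ABMS}, the closest results concern independent values and fully patient buyers \cite{ADH,BMP,MPTZ}. They achieve ex-post individual rationality, which we do not. Selling a future good at its expected value is the basic device of this literature. With serial correlation, optimal contracts are known under regularity conditions \cite{BB,PST} that can easily fail \cite{BL}. Krasikov, Lamba and Mettral \cite{KLM} find lasting distortions when a principal is more patient than a Markovian agent. Theorem~\ref{th:scale} limits, for any process, the number of patience scales at which the losses can be large.

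\medskip\noindent\textbf{Learning prices from impatient buyers.}
Amin, Rostamizadeh and Syed \cite{ARS13} began this line of work. Its benchmarks are typically the best fixed price or reserve, including for adversarial values \cite{HLW}, so Theorem~\ref{th:more}(a) is a guarantee of a known kind. The surplus can be extracted when the value is constant \cite{Drutsa} or is a linear function of an observed context \cite{ARS14}. Deng, Lahaie and Mirrokni \cite{DLM} compete with a constant fraction of the optimal dynamic revenue in a contextual model. We borrow delayed feedback from this literature; see \cite{HLNW} for a general treatment. We also borrow batching from \cite{ADT}, and the random price that enforces honest bids from \cite{BDM,NST}.

\medskip\noindent\textbf{Prior-free dynamic mechanisms.}
Braverman, Schneider and Weinberg \cite{BSW} consider adversarial values and fully patient buyers with limited liability. They obtain a tight $1/e$ fraction of one buyer's surplus when its total is known. Nearly the full surplus can be taken from mean-based learners, with a prior \cite{BMSW} or without one \cite{DSS}, by exploiting their systematic mistakes. In Theorem~\ref{th:scale} the buyer may be fully rational and time-consistent.

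\medskip\noindent\textbf{Selective prediction.}
Drucker \cite{Drucker} and Qiao and Valiant \cite{QV} showed that the average of a bounded sequence over a future window can be predicted if the predictor chooses the window's scale. Lemma~\ref{lem:energy} extends their argument from realized averages to forecasts under an arbitrary filtration. The process in Theorem~\ref{th:lower} is inspired by the multiscale lower bound of \cite{QV}.

\appendix

\section{Mechanism for many buyers}\label{app:many}

In round $t$, buyer $i$ has a monotone valuation for subsets of that round's goods. It takes values in $[0,1]$ and is zero on the empty set. Utilities add across rounds. We use VCG with entry fees, a familiar construction (see \cite{Yao,MPTZ}), and let our one-buyer mechanism set the fees.

\begin{definition}[Ticket mechanism]
Each buyer faces his own private copy of $M_1(\epsilon)$, whose $t$-th good is a \emph{ticket} for round $t$. In each round, after the ticket sales, all buyers report valuations and the VCG outcome is computed from all reports. A buyer who holds a ticket receives his VCG bundle and pays his VCG price. Any other buyer receives nothing and pays nothing, and his bundle is discarded. The reports are then announced.
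\end{definition}

An \emph{equilibrium} is a strategy profile in which, given the others' strategies, each buyer's action in each round is optimal for his current weights.

\begin{proof}[Proof of Theorem~\ref{th:many}]
Let $g_{it}\in[0,1]$ and $c_{it}\in[0,1]$ be buyer $i$'s utility and payment in the truthful VCG outcome of round $t$. The optimal welfare in that round is $\sum_i(g_{it}+c_{it})$. Let $\F^i_t$ consist of $i$'s own information and everyone's valuations in earlier rounds.

Suppose the others always report truthfully. Then $i$'s report affects only his utility in the current round, so truthful reporting is optimal for him, whatever his weights. A ticket for round $t$ is therefore worth $g_{it}$ to him. Neither $(g_{it})$ nor $(\F^i_t)$ depends on any ticket bid. So he faces the one-buyer problem for this process, and we let him bid optimally in it. Ticket bids do not affect other buyers, so these strategies form an equilibrium.

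The value $g_{it}$ need not be $\F_t^i$-measurable. However, Proposition~\ref{pp:main}, Lemma~\ref{lem:energy} and the proofs of Theorems~\ref{th:look} and~\ref{th:scale} never use that property. Take $i$'s exceptional scales to be those of the process $(g_{it},\F^i_t)$. With $\nu=1$, his expected ticket payments $\Rev_i$ and his expected number $\Unc_i$ of missing tickets satisfy
\[
\E\sum_tg_{it}-\Rev_i+\Unc_i\le\epsilon T .
\]
His expected VCG payments are at least $\E\sum_tc_{it}-\Unc_i$. In total he pays at least $\E\sum_t(g_{it}+c_{it})-\epsilon T$. Sum over $i$.
\end{proof}

\section{Missing proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Work in the Hilbert space of random sequences $f=(f(s))_{s\le ND}$, with $\|f\|^2=\frac1{ND}\sum_s\E f(s)^2$. For $0\le j\le d$, divide the rounds into consecutive \emph{$j$-blocks} of length $2^j$. For $s$ in the $j$-block $B$, let
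\[
Y_j(s)=\E[\bar v_B\mid\F_{\tau(B)}],
\]
where $\bar v_B$ is the average value on $B$. In case (a), $\tau(B)=\min B$. In case (b), $\tau(B)=\max B-\lambda$, and we set $r=0$. Put $Y_j=Y_d$ for $j>d$.

\emph{Step 1: comparing block lengths.} We claim that for every integer $c\ge0$,
\begin{equation}\label{eq:levels}
\sum_{j\ge0}\|Y_j-Y_{j+c}\|^2\le c .
\end{equation}
Consider three families of closed subspaces:
\begin{itemize}
\item $A_j$ consists of the sequences that equal a single random variable $f_B$ throughout each $j$-block $B$;
\item $S_j\subseteq A_j$ requires each $f_B$ to be $\F_{\min B}$-measurable;
\item $O_j\subseteq A_j$ requires $\E[f_B\mid\F_{\max B-\lambda}]=0$ for each $B$.
\end{itemize}
All three families decrease with $j$. Indeed, if $C\subseteq B$, then $\F_{\min B}\subseteq\F_{\min C}$ and $\F_{\max C-\lambda}\subseteq\F_{\max B-\lambda}$. Extend each family to be constant for $j\ge d$.

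Let $g(s)=v_s-1/2$, so that $\|g\|^2\le1/4$. The orthogonal projections $\Pi_j$ onto any decreasing family satisfy $\|\Pi_jg-\Pi_{j+c}g\|^2=\|\Pi_jg\|^2-\|\Pi_{j+c}g\|^2$. Summed over $j$, this telescopes to at most $c/4$.

On a block $B$, the projections of $g$ onto $A_j$, $S_j$ and $O_j$ are, respectively,
\[
\bar g_B,\qquad \E[\bar g_B\mid\F_{\min B}],\qquad \bar g_B-\E[\bar g_B\mid\F_{\max B-\lambda}].
\]
In case (a), $Y_j-1/2$ is the second of these. In case (b), it is the first minus the third, and we use $\|f-f'\|^2\le2\|f\|^2+2\|f'\|^2$. This proves \eqref{eq:levels}.

\emph{Step 2: comparing a block with its predecessor.} Define $(\nabla_jf)(s)=f(s)-f(s-2^{j+r})$ if both rounds lie in the same epoch, and $0$ otherwise. The energy of the plan with $m=2^j$ is at most $\|\nabla_jY_j\|^2$.

We always have $\|\nabla_jf\|\le2\|f\|$. If $f\in A_{j+r+l}$ with $j+r+l\le d$, then $\nabla_jf$ vanishes outside the first $2^{-l}$ fraction of each $(j+r+l)$-block. On that fraction it is zero or the difference of the values of $f$ on two consecutive blocks. So $\|\nabla_jf\|\le2\cdot2^{-l/2}\|f\|$.

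Put $\Delta_i=Y_i-Y_{i+1}$. It lies in $A_i$, and it vanishes for $i\ge d$. We have
\[
Y_j=(Y_j-Y_{j+r})+\sum_{l\ge0}\Delta_{j+r+l}+Y_d,\qquad\nabla_jY_d=0 .
\]
Therefore
\[
\|\nabla_jY_j\|\le2\|Y_j-Y_{j+r}\|+2\sum_{l\ge0}2^{-l/2}\|\Delta_{j+r+l}\| .
\]
Take the $\ell^2$ norm over $j$, and apply \eqref{eq:levels} with $c=r$ and with $c=1$. This gives
\[
\Big(\sum_j\|\nabla_jY_j\|^2\Big)^{1/2}\le2\sqrt r+\frac2{1-2^{-1/2}}\le2\sqrt r+7 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $\theta=1024\epsilon\le1/8$, so that $|\mathcal H|\theta^3\le1/512$. For each $h\in\mathcal H$, divide time into consecutive blocks of length $h$. Give every block $B$ of every scale an independent shock $\xi_B\in\{0,1\}$, with $\Pr(\xi_B=1)=\theta$. The buyer learns $\xi_B$ in the first round of $B$. Let $v_t$ be the point of $[1/4,3/4]$ nearest to
\[
\frac12+\theta\sum_{B\ni t}(\theta-\xi_B).
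\]

Fix $h\in\mathcal H$, let $\delta=1-1/(2h)$, and fix a mechanism and an optimizing buyer. Exponential discounting is time-consistent, so his strategy is optimal from every round onward. Let $U_t$ be his continuation utility $\sum_{s\ge t}\delta^{s-t}u_s$, in expectation given his information in round $t$. Then $U_t\ge0$, since he can bid zero. From $\E u_t=\E U_t-\delta\,\E U_{t+1}$ we get
\begin{equation}\label{eq:loss}
W-\Rev=\sum_t\E[v_t(1-x_t)]+\sum_t\E u_t
\ge\sum_t\Big(\E[v_t(1-x_t)]+\frac{\E U_t}{2h}\Big).
\end{equation}
Every term on the right is non-negative. We show that each complete block $B=\{a,\dots,a+h-1\}$ of scale $h$ contributes at least $\theta h/512$. These blocks cover at least $T/2$ rounds, so the loss is at least $\theta T/1024=\epsilon T$.

Call the buyer \emph{high} if $\xi_B=0$ and \emph{low} if $\xi_B=1$. The shock $\xi_B$ is independent of the other shocks and of the history before round $a$. Fix the other shocks, and let $v_s^0$ and $v_s^1$ be the values of the high and low types. They agree outside $B$, and $0\le v^0_s-v^1_s\le\theta$ inside $B$.

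For $s\in B$, the difference is exactly $\theta$ whenever the other scales contribute at most $1/8$ in absolute value. That contribution has mean zero and variance at most $|\mathcal H|\theta^3\le1/512$. By Chebyshev's inequality, it exceeds $1/8$ in absolute value with probability at most $1/8$.

Write $U_t^z=\E[U_t\mid\xi_B=z]$ and $X=\E[\sum_{s\in B}x_s\mid\xi_B=1]$. If $X\le h/2$, the unallocated goods in $B$ contribute at least $\theta\cdot\frac h2\cdot\frac14$ to \eqref{eq:loss}, and we are done.

Suppose $X>h/2$. The high type can imitate the low type from round $a$ onward. Since $\delta^{s-a}\ge1/2$ on $B$,
\[
U_a^0\ge U_a^1+\frac\theta2\Big(X-\frac h8\Big)\ge U_a^1+\frac{3\theta h}{16}.
\]
For $t\in B$, the low type can imitate the high type in rounds $a,\dots,t-1$ and bid zero afterwards. Hence
\[
U_a^1\ge U_a^0-\delta^{t-a}U_t^0-\theta(t-a).
\]
Adding the two inequalities gives $U_t^0\ge\theta\big(3h/16-(t-a)\big)$.

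At least $h/8$ rounds $t\in B$ have $t-a\le h/8$. In each of them, $\E U_t\ge(1-\theta)\theta h/16\ge\theta h/32$. Their contribution to \eqref{eq:loss} is at least $\frac1{2h}\cdot\frac h8\cdot\frac{\theta h}{32}=\theta h/512$.
\end{proof}

\begin{proposition}\label{pp:small}
For every $k\ge0$ there is a process on which every non-payment forceful mechanism has $\Rev\le W-\frac14\lfloor T/(k+1)\rfloor$ against an optimizing $k$-lookahead buyer.
\end{proposition}

\begin{proof}
Divide time into phases of $k+1$ rounds. The last good of each complete phase has an independent value, uniform on $\{1/2,1\}$, which the buyer learns in the first round of the phase. All other goods are worthless.

In any round of a phase, his window contains the rest of the phase and no valuable good beyond it. Later payments are non-negative and can be avoided. So throughout the phase he maximizes his utility from that phase alone, and in an incomplete last phase he pays nothing. Given the earlier history, each complete phase is thus a mechanism for selling a single good. Its revenue is at most the monopoly revenue $1/2$, while its surplus is $3/4$.
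\end{proof}

\end{document}
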